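\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Sg}{\Sigma_{\rm gen}}
\newcommand{\Sm}{\Sigma_{\rm min}}
\newcommand{\Sbd}{\Sigma_{\rm b}}
\newcommand{\Ss}{\Delta\Sigma_{\rm sys}}
\newcommand{\Tfl}{T_{\rm fl}}

\begin{document}

\title{Sharp time-entropy bounds and speed limits for thermal shortcuts\\ with inertia and many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least entropy needed to drive a Brownian system between two equilibria by varying only the bath temperature is known for a single overdamped mode. We treat every stable linear Langevin system in one bath, with any number of modes, inertia, and hydrodynamic or magnetic couplings. At any driving speed, the generated entropy is bounded below by a Laplace transform of the equilibrium energy autocorrelation. Explicit shortcuts meet this bound up to a relative error of the order of their inverse duration, even far from equilibrium. A hidden convexity identifies the unique optimal protocol below a threshold driving rate. We also characterize the exact speed limit and the divergence of the minimal cost there. Arbitrarily fast heating at finite cost is possible only for isotropic damping. For a trapped inertial particle, the bound and the heating and cooling speed limits are obtained in closed form.
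\end{abstract}

\maketitle

Random forces applied to a trapped particle act as a heat bath whose temperature can be programmed almost at will, in liquids \cite{martinez13,chupeau18} as well as in levitation experiments \cite{rademacher22}. A suitable program brings the particle exactly to a new equilibrium in a finite time. Such thermal shortcuts are the isochoric members of the family of swift equilibration protocols \cite{martinez16,guery23}. They raise two questions: how short can they be, and how much entropy must they generate?

Pires \textit{et al.} \cite{pires23} answered both for one overdamped harmonic mode of relaxation time $\tau$. With $k_{\rm B}=1$, a transfer of duration $\Dt$ that changes the entropy of the system by $\Ss$ generates at least
\begin{equation}\label{eq:pires}
\frac{\Ss^2}{\Ss+\Dt/\tau}.
\end{equation}
Cooling therefore has a speed limit, whereas heating can be instantaneous at finite cost. Patr\'on-Castro \textit{et al.} \cite{patron26} have recently solved the same one-mode problem with bounded temperatures. Both solutions rest on having one control for one variance. As soon as the particle has inertia, or the trap has two stiffnesses, one temperature must steer several moments at once. Time-optimal thermal control has been studied for overdamped traps, including anisotropic ones \cite{prados21,patron22,ibanez26}. For the least entropy, the general tools are thermodynamic length \cite{salamon83,sivak12}, which assumes slow driving, and the inequality of Dechant and Sasa \cite{dechant18}, which involves only the total damping rate.

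In this Letter, we obtain the time-entropy trade-off for all stable linear systems. We prove a bound valid at any speed and show that it is sharp. We then derive the optimal protocols, the exact speed limit, and the law by which the cost diverges at that limit. All proofs are given in the Appendices.

We choose coordinates $z\in\mathbb{R}^n$ in which the energy is $H=|z|^2/2$, and consider
\begin{equation}\label{eq:langevin}
\dot z=-Az+\sqrt{2T(t)D}\,\xi(t),\qquad A=D+\Omega,
\end{equation}
where $\xi$ is a unit white noise. The damping matrix $D$ is symmetric and positive semidefinite. The antisymmetric matrix $\Omega$ describes inertial and Lorentz terms. We assume only stability: the smallest real part $\alpha$ of an eigenvalue of $A$ is positive. The matrix $s=\langle zz^{\top}\rangle$ obeys
\begin{equation}\label{eq:s}
\dot s=-As-sA^{\top}+2T(t)D,
\end{equation}
and the mean energy is $E=\tr s/2$.

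A \textit{protocol} is any measurable $T(t)>0$ on $[0,\Dt]$ with $T$ and $1/T$ bounded, the bounds not being prescribed. It is a \textit{shortcut} if it takes the Gibbs state $s(0)=T_i\Id$ to the Gibbs state $s(\Dt)=T_f\Id$, where $T_i\neq T_f$ are absolute temperatures. We write
\begin{equation}
r=T_f/T_i,\qquad c=(\ln r)/\Dt
\end{equation}
for the temperature ratio and the driving rate. A shortcut generates the entropy \cite{seifert12}
\begin{equation}\label{eq:Sgen}
\Sg=\Ss-\int_0^{\Dt}\frac{\dot E}{T}\,dt,\qquad \Ss=\frac n2\ln r .
\end{equation}
For $n=1$ this is the cost used in Ref.~\cite{pires23}. We denote by $\Sm$ its infimum over all shortcuts of duration $\Dt$.

Our main result involves a single equilibrium quantity, the Laplace transform of the energy autocorrelation,
\begin{equation}\label{eq:zeta}
\zeta(c)=\int_0^\infty e^{-cu}\,\frac{\langle\delta H(u)\,\delta H(0)\rangle_{\rm eq}}{T^2}\,du .
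\end{equation}
It does not depend on $T$ and can be measured without driving the system. Every shortcut has $c>-2\alpha$ and satisfies
\begin{equation}\label{eq:main}
\Sg\;\geq\;\Sbd\equiv\frac{(\ln r)^2}{\Dt}\,\zeta\!\left(\frac{\ln r}{\Dt}\right).
\end{equation}
The proof (Appendices~\ref{app:kernel} and \ref{app:bound}) has two ingredients. The energy autocorrelation of a linear system is convex in time, even when the motion oscillates. And a shortcut can be repeated indefinitely, each copy being rescaled by $r$, so that $\ln T-ct$ becomes periodic and Jensen's inequality applies over one period.

The argument does not require equilibrium at either end. For any process and any $r$ such that $s(\Dt)\le r\,s(0)$ as matrices, it gives the finite-time Clausius inequality
\begin{equation}\label{eq:clausius}
\int_0^{\Dt}\frac{\dot E}{T}\,dt\;\le\;\frac n2\ln r-\Sbd .
\end{equation}
This covers imperfect shortcuts as well. For every $\Dt$ and every $c>-2\alpha$, an exponential ramp acting on a suitable initial state turns Eq.~(\ref{eq:clausius}) into an equality.

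Between Gibbs states, equality in Eq.~(\ref{eq:main}) is possible if and only if $D\propto\Id$. In all other cases, the equilibrium end conditions add only a bounded cost. For each compact interval $\mathcal I\subset(-2\alpha,\infty)$, there are times $L$ and $t_{\mathcal I}$ such that
\begin{equation}\label{eq:sharp}
\Sbd\le\Sm\le\Sbd\left(1+\frac{t_{\mathcal I}}{\Dt}\right)
\end{equation}
for all $c\in\mathcal I$ and $\Dt\geq L$. The shortcuts that achieve this are exponential ramps with an explicit final correction (Appendix~\ref{app:near}). Thus $c^2\zeta(c)$ is the exact minimal cost per unit time of long shortcuts, at every attainable driving rate.

The earlier results follow from Eq.~(\ref{eq:main}). Replacing $\zeta(c)$ by the Green-Kubo integral $\zeta(0)$ gives the thermodynamic length estimate \cite{salamon83,sivak12}, and a related small-amplitude link between dissipation and dynamic heat capacity appears in Ref.~\cite{oliveira19}. For overdamped modes with relaxation times $\tau_k$, one has $\zeta=\frac12\sum_k(c+2/\tau_k)^{-1}$, and $\Sbd$ is the sum of Eq.~(\ref{eq:pires}) over the modes. What is new in that case is Eq.~(\ref{eq:sharp}): one common temperature does asymptotically as well as a separate bath for each mode. With inertia there is no such decomposition. Equation~(19) of Ref.~\cite{dechant18}, integrated over time, gives Eq.~(\ref{eq:pires}) with $1/\tau$ replaced by $\tr D$. Our bound is never smaller than this (Appendix~\ref{app:bound}), and it can be larger by an arbitrary factor, as Eq.~(\ref{eq:inertial}) will show.

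We next turn to the optimal protocol. The end conditions are linear in $T$, but the cost is convex in $\ln T$, a structure familiar from geometric programming \cite{duffin67}. (For weak isothermal driving, convexity was discussed in Ref.~\cite{naze22}.) Suppose that a shortcut satisfies
\begin{equation}\label{eq:opt}
T=\sqrt{\frac{\tr Ds}{2\tr D\Pi}},\qquad
\dot\Pi=A^{\top}\Pi+\Pi A-\frac{D}{T},
\end{equation}
with a symmetric matrix $\Pi(t)$ such that $\Pi(\Dt)\geq0$. Then it is the unique global minimizer of $\Sg$. Moreover, for every $t_1>0$ there is a rate $c_1>0$ such that this solution exists whenever $\Dt\geq t_1$ and $|c|\le c_1$ (Appendix~\ref{app:opt}). This range includes arbitrarily large temperature ratios.

At short durations the constraint $T>0$ dominates. Let $\Tfl(\Dt)$ be the highest temperature floor compatible with the transfer. Precisely, it is the supremum of $\inf_tT(t)$ over all bounded real functions $T(t)$ for which Eq.~(\ref{eq:s}) connects $T_i\Id$ to $T_f\Id$. It is given by a finite-dimensional convex minimization, Eq.~(\ref{eq:dual}). Shortcuts exist if and only if $\Tfl>0$, and this happens exactly on a half-line $\Dt>\Dt_*$. The limit $\Dt_*$ vanishes if and only if $r>1$ and $D\propto\Id$, which extends the finite heating times known for anisotropic overdamped traps \cite{prados21,patron22}.

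Whenever $\Dt_*>0$, the floor tends to zero as $\Dt\downarrow\Dt_*$, and the minimal cost diverges as
\begin{equation}\label{eq:div}
C_-/\Tfl\;\le\;\Sm\;\le\;C_+/\Tfl
\end{equation}
with positive constants $C_\pm$ (Appendix~\ref{app:speed}). The prefactor can be found exactly when the time-optimal protocol, which may contain impulses, and the minimizer in Eq.~(\ref{eq:dual}) are both unique at $\Dt_*$. If $s_*(t)$ is the time-optimal trajectory and $p_*(u)$ the weight function of that minimizer, then
\begin{equation}\label{eq:residue}
\Tfl\,\Sm\to\left[\int_0^{\Dt_*}\!\!\sqrt{p_*(\Dt_*-t)\,\tr Ds_*(t)}\;dt\right]^2 .
\end{equation}

Consider finally a particle of mass $m$ and drag $\gamma$ in a trap of stiffness $\kappa$, and set $\Gamma=\gamma/m$ and $\omega^2=\kappa/m$. Equation~(\ref{eq:main}) becomes (Appendix~\ref{app:inertia})
\begin{equation}\label{eq:inertial}
\Sg\geq\frac{(\ln r)^2}{\Gamma\Dt+\ln r}\left[1+\frac{\Gamma^2}{c^2+2\Gamma c+4\omega^2}\right].
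\end{equation}
The first factor is the bound that follows from Ref.~\cite{dechant18}. The bracket is our gain, and for slow driving it equals $1+\Gamma\tau/4$ with $\tau=\gamma/\kappa$. Letting $m\to0$ in the full expression returns the overdamped result (\ref{eq:pires}).

The speed limits are also explicit, at any damping. Let $\nu=\sqrt{\Gamma^2/4-\omega^2}$, which may be imaginary, and define the real numbers $a=\cosh\nu\Dt$ and $\beta=(\Gamma/2\nu)\sinh\nu\Dt$. A shortcut exists if and only if $r_-<r<r_+$, where
\begin{equation}\label{eq:window}
r_-=e^{-\Gamma\Dt+2\arsinh|\beta|},\qquad
r_+=e^{-\Gamma\Dt}\,\frac{a+\beta}{a-\beta},
\end{equation}
and $r_+=\infty$ from the first zero $t_0$ of $a-\beta$ onwards. For small temperature steps this gives the cube-root laws
\begin{equation}\label{eq:cube}
\Dt_*^{\rm heat}\simeq\Big(\frac{3\ln r}{\Gamma\omega^2}\Big)^{1/3},\quad
\Dt_*^{\rm cool}\simeq\Big(\frac{6|\ln r|}{\Gamma\omega^2}\Big)^{1/3}.
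\end{equation}
For small mass at fixed $r>1$, it gives
\begin{equation}\label{eq:log}
\Dt_*^{\rm heat}\simeq\Gamma^{-1}\ln\left[(1-1/r)\,\Gamma\tau\right].
\end{equation}
At the heating limit, $\Sm$ diverges as $1/(\Dt-\Dt_*)$, with a coefficient fixed by Eq.~(\ref{eq:residue}). The instantaneous heating at finite cost allowed by Eq.~(\ref{eq:pires}) therefore disappears for any nonzero mass, however high the available temperature.

In conclusion, the cost of long thermal shortcuts in any linear system is fixed by its equilibrium energy fluctuations, at all driving rates. The cost of the shortest ones is fixed by the highest temperature floor they can maintain. Between these regimes we have no closed formula for $\Sm$. There Eq.~(\ref{eq:main}) still holds, and Eq.~(\ref{eq:opt}) certifies the optimum whenever it has a solution with $\Pi(\Dt)\geq0$. Linearity is essential to our argument, and we leave open whether anharmonic traps obey a similar bound.

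\onecolumngrid
\appendix

\section{Response kernel}\label{app:kernel}

For $u\geq0$ define
\begin{equation}
G(u)=e^{-Au}e^{-A^{\top}u},\qquad
M(u)=-G'(u)=2e^{-Au}De^{-A^{\top}u},\qquad
K(u)=\tr DM(u).
\end{equation}
These functions are analytic, and they are $O(e^{-2\alpha'u})$ for every $\alpha'<\alpha$. We have $M\geq0$ and $\int_0^\infty M\,du=\Id$. Stability implies $D\neq0$, so $\tr M>0$ and $\tr DG>0$ everywhere. The kernel $K$ is nonnegative, being the trace of a product of two positive semidefinite matrices. Since $K(0)>0$, it is positive almost everywhere. Equation~(\ref{eq:s}) gives
\begin{equation}\label{eq:sol}
s(t)=e^{-At}s(0)e^{-A^{\top}t}+\int_0^tM(u)T(t-u)\,du,\qquad
\dot E=T\tr D-\Theta,\qquad \Theta\equiv\tr Ds .
\end{equation}

In equilibrium, $\langle z(u)z(0)^{\top}\rangle=Te^{-Au}$. By Wick's theorem, the normalized autocorrelation in Eq.~(\ref{eq:zeta}) is $\chi=\frac12\tr G$. From $M'=-AM-MA^{\top}$ we find $\chi''=K$, so $\chi$ is convex. Let $\phi(x)=e^x-1-x\geq0$. Integration by parts yields, for $c>-2\alpha$,
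\begin{equation}\label{eq:moments}
\int_0^\infty K\,du=\tr D,\qquad
\int_0^\infty uK\,du=\frac n2,\qquad
\Dt\int_0^\infty K(u)\phi(-cu)\,du=\Dt\,c^2\zeta(c)=\Sbd .
\end{equation}

Let $V$ be the linear span of all the matrices $M(u)$, with the Frobenius norm $|\cdot|$. It contains every $G(u)=\int_u^\infty M$, and in particular $\Id$. To a symmetric matrix $P$ we associate the weight function
\begin{equation}
p_P(u)=\tr PM(u).
\end{equation}
If $P\in V$ and $p_P$ vanishes on an interval, then $p_P\equiv0$ by analyticity, and so $P=0$. Hence, for every $\ell>0$, the map $\varepsilon\mapsto\int_0^\ell M\varepsilon\,du$ sends bounded functions onto $V$. As $V$ is finite-dimensional, this map has a bounded linear right inverse.

\section{Time-entropy bound}\label{app:bound}

Assume $s(\Dt)\le r\,s(0)$. Put $R=e^{-A\Dt}$ and $W=\int_0^{\Dt}M(u)T(\Dt-u)\,du$, so that
\begin{equation}\label{eq:iter}
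r\,s(0)\geq R\,s(0)R^{\top}+W .
\end{equation}
The matrix $W$ is positive definite. Indeed, $x^\dagger Wx=0$ forces $x^\dagger M(u)x=0$ on an interval, hence for all $u$, and integration gives $|x|^2=0$. Now take an eigenvector $x$ of $A^{\top}$ whose eigenvalue has real part $\alpha$. Equation~(\ref{eq:iter}) gives $(r-e^{-2\alpha\Dt})\,x^\dagger s(0)x>0$, and therefore $c>-2\alpha$.

Extend the protocol to negative times by $T(t-\Dt)=T(t)/r$. Iterating Eq.~(\ref{eq:iter}) gives
\begin{equation}\label{eq:past}
s(0)\geq\sum_{k\geq0}r^{-k-1}R^kW(R^{\top})^k=\int_0^\infty M(u)T(-u)\,du .
\end{equation}
By Eq.~(\ref{eq:sol}), it follows that $\Theta(t)\geq\int_0^\infty K(u)T(t-u)\,du$ on $[0,\Dt]$. Let $y=\ln T$. The function $y(t)-ct$ has period $\Dt$, so the mean of $y(t-u)-y(t)$ over $t\in[0,\Dt]$ is $-cu$. Jensen's inequality, applied for each $u$, gives
\begin{equation}\label{eq:jensen}
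J\equiv\int_0^{\Dt}\frac{\Theta}{T}\,dt
\;\geq\;\int_0^\infty du\,K(u)\int_0^{\Dt}dt\,e^{y(t-u)-y(t)}
\;\geq\;\Dt\int_0^\infty K(u)e^{-cu}\,du .
\end{equation}
By Eq.~(\ref{eq:moments}), the right-hand side equals $\Sbd+\Dt\tr D-\frac n2\ln r$. Since $\int_0^{\Dt}(\dot E/T)\,dt=\Dt\tr D-J$, this proves Eqs.~(\ref{eq:clausius}) and (\ref{eq:main}).

For the equality cases, introduce the positive definite matrix $S=\int_0^\infty M(u)e^{-cu}du$. It solves
\begin{equation}\label{eq:lyap}
cS+AS+SA^{\top}=2D .
\end{equation}
The pair $T=T_0e^{ct}$, $s=TS$ therefore solves Eq.~(\ref{eq:s}), and it saturates Eq.~(\ref{eq:clausius}). Conversely, equality in Eq.~(\ref{eq:jensen}) requires $T=T_0e^{ct}$ almost everywhere. For a shortcut, Eq.~(\ref{eq:past}) is an equality, because the remainder $r^{-k}R^ks(0)(R^{\top})^k$ tends to zero. Then $T_0S=T_i\Id$, and Eq.~(\ref{eq:lyap}) reads $cT_i\Id=2(T_0-T_i)D$. As $c\neq0$, this forces $D\propto\Id$. If $D=\Id/\tau$, then $S=\Id/(1+c\tau/2)$, and the protocol $T=T_i(1+c\tau/2)e^{ct}$ of Ref.~\cite{pires23} attains the bound.

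To compare with Ref.~\cite{dechant18}, multiply Eq.~(\ref{eq:lyap}) by $S^{-1}$ and take the trace. This gives $\tr DS^{-1}=\tr D+nc/2$. The Cauchy-Schwarz inequality $(\tr DS)(\tr DS^{-1})\geq(\tr D)^2$ then yields
\begin{equation}
\Sbd=\Dt\left(\tr DS-\tr D+\frac{nc}{2}\right)\geq\frac{\Ss^2}{\Ss+\Dt\tr D}.
\end{equation}

\section{Near-optimal shortcuts}\label{app:near}

From now on $s(0)=T_i\Id$. For any protocol, let $X=s(\Dt)/T_f-\Id\in V$ be the final mismatch. We now extend the protocol by $T_i$ for $t<0$ and by $T_f$ for $t>\Dt$, so that $\Theta(t)=\int_0^\infty K(u)T(t-u)\,du$ at all times. Define
\begin{equation}\label{eq:F}
F\equiv\int_0^\infty du\,K(u)\int_{-\infty}^{\infty}dt\;\phi\big(y(t-u)-y(t)\big)
=\frac n2\ln r-\int_0^\infty\frac{\dot E}{T}\,dt
=\frac n2\ln r-\Dt\tr D+J+\frac12\tr X .
\end{equation}
Here we used Eqs.~(\ref{eq:sol}) and (\ref{eq:moments}) together with $\int[y(t-u)-y(t)]\,dt=-u\ln r$. For a shortcut, $X=0$ and $F=\Sg$.

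Fix a compact interval $\mathcal I\subset(-2\alpha,\infty)$ and take $L$ large enough. Alternatively, fix any $L>0$ and take for $\mathcal I$ a small enough neighborhood of zero. We claim that there are constants $\rho_0,C>0$ with the following property. For all $c\in\mathcal I$, $\Dt\geq L$ and $X\in V$ with $|X|\le\rho_0$, some protocol has mismatch $X$ and satisfies
\begin{equation}\label{eq:trial}
F\le\Sbd+C\,(c^2+|X|^2).
\end{equation}

To construct it, set
\begin{equation}
T(\Dt-u)=\begin{cases}T_f\,[1+\varepsilon(u)],&0\le u\le L,\\ T_f\,e^{-cu},&L<u\le\Dt .\end{cases}
\end{equation}
By Eq.~(\ref{eq:sol}) and one integration by parts, the mismatch is $X$ exactly when
\begin{equation}\label{eq:eps}
\int_0^LM\varepsilon\,du=X+(1-e^{-cL})\,G(L)+c\int_L^{\Dt}G(u)e^{-cu}\,du .
\end{equation}
The last two terms have norm at most $|c|\,\eta(L)$, uniformly in $c\in\mathcal I$ and $\Dt$, where $\eta(L)\to0$ as $L\to\infty$. We solve Eq.~(\ref{eq:eps}) with the right inverse of Appendix~\ref{app:kernel} for $\ell=\min(L,1/\alpha)$, and put $\varepsilon=0$ beyond $\ell$. Then $\varepsilon=O(|c|+|X|)$. With either choice of $L$ and $\mathcal I$, and with $\rho_0$ small, we have $|\varepsilon|\le1/2$, so $T$ is a protocol.

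Fix a lag $u$ and let $x(t)=y(t-u)-y(t)$. This function vanishes outside $[0,\Dt+u]$. On $u\le t\le\Dt-L$ it equals $-cu$, and these times contribute at most $\Sbd$ to $F$ by Eq.~(\ref{eq:moments}). The remaining times have measure at most $L+2u$. There $x=-c\theta u+O(|c|+|X|)$ with $0\le\theta\le1$. Since $\phi(x)\le\frac12x^2\max(1,e^x)$, they contribute at most a constant times
\begin{equation}
(c^2+|X|^2)\int_0^\infty K(u)\,(1+u)^3\max(1,e^{-cu})\,du .
\end{equation}
The integral is bounded on $\mathcal I$, which proves Eq.~(\ref{eq:trial}). Taking $X=0$ gives Eq.~(\ref{eq:sharp}) with $t_{\mathcal I}=C/\min_{\mathcal I}\zeta$.

\section{Optimal protocols}\label{app:opt}

\subsection{Global optimality}

For a symmetric matrix $Y$, let $\mathcal L_Y=F+\tr YX$ and $Q=(\Id/2+Y)/T_f$. With $h(t)=T_i\tr DG(t)>0$, Eqs.~(\ref{eq:sol}) and (\ref{eq:F}) give
\begin{equation}\label{eq:lagr}
\mathcal L_Y={\rm const}+\int_0^{\Dt}\!dt\int_0^t\!dt'\,K(t-t')\,e^{y(t')-y(t)}
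+\int_0^{\Dt}\!\left[h(t)e^{-y(t)}+p_Q(\Dt-t)e^{y(t)}\right]dt .
\end{equation}
If $Q\geq0$, all the coefficients are nonnegative and $\mathcal L_Y$ is strictly convex in $y$. Its stationarity condition is
\begin{equation}
\frac{\Theta(t)}{T(t)^2}=p_Q(\Dt-t)+\int_t^{\Dt}\frac{K(t'-t)}{T(t')}\,dt'=2\tr D\Pi(t),
\end{equation}
where $\Pi$ solves the differential equation in (\ref{eq:opt}) with $\Pi(\Dt)=Q$. A shortcut that obeys Eq.~(\ref{eq:opt}) with $Q\geq0$ is therefore the unique minimizer of $\mathcal L_Y$ among all protocols. Since $\mathcal L_Y=\Sg$ on shortcuts, it is the unique optimal shortcut.

\subsection{Existence}

Let $Y\in V$ with $|Y|\le1/4$. Then $Q\geq\Id/(4T_f)$, so $p_Q$ is bounded away from zero on $[0,\Dt]$. In the double integral of Eq.~(\ref{eq:lagr}), write $e^x=\phi(x)+1+x$ and move the linear part into the single integral. The integrand of the latter becomes $he^{-y}+p_Qe^y+k(t)y$ with $k$ bounded. It decreases for $y<-N$ and increases for $y>N$, with $N$ independent of $t$ and $Y$. Clipping $y$ to $[-N,N]$ thus cannot increase the single integral. It cannot increase the double integral either, because it moves every difference $y(t')-y(t)$ towards zero.

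On the set $|y|\le N$, the functional $\mathcal L_Y$ is continuous and strongly convex in the $L^2$ norm. It has a unique minimizer $y_Y$ there, which depends continuously on $Y$. By clipping, $y_Y$ minimizes $\mathcal L_Y$ among all protocols, and so it is stationary. The function $g(Y)=\min\mathcal L_Y$ is then differentiable, and its gradient is the mismatch $X$ of $y_Y$. It remains to show that $g$ attains its maximum over $|Y|\le1/4$ at an interior point, since $X=0$ there.

We first bound $g(0)=\min F$ from below. For each lag, Jensen's inequality on $[0,\Dt+u]$ gives
\begin{equation}
\int\phi\big(y(t-u)-y(t)\big)\,dt\;\geq\;(\Dt+u)\,\phi\!\left(-\frac{u\ln r}{\Dt+u}\right)\;\geq\;\Dt\,\phi(-cu)-\frac12c^2u^3e^{|c|u}.
\end{equation}
For the second step, note that the derivative of $w\,\phi(-u\ln r/w)$ with respect to $w$ is $\phi(v)-v\phi'(v)$, where $v=-u\ln r/w$. Its modulus is at most $\frac12v^2e^{|v|}$, and $|v|\le|c|u$ for $w\geq\Dt$. For $|c|\le\alpha$ we obtain $g(0)\geq\Sbd-Cc^2$, after enlarging $C$ if necessary.

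On the sphere $|Y|=1/4$, we use Eq.~(\ref{eq:trial}) with $L=t_1$ and $X=-4\rho Y$, where $\rho=\min[\rho_0,1/(8C)]$. This gives
\begin{equation}
g(Y)\le\Sbd+Cc^2+C\rho^2-\rho/4\le\Sbd+Cc^2-\rho/8 .
\end{equation}
Hence $g(Y)<g(0)$ on the sphere as soon as $c^2<\rho/(16C)$, and the maximum is interior. The constants $C$ and $\rho$ do not depend on $\Dt\geq t_1$, which proves the existence of $c_1$.

\section{Speed limits}\label{app:speed}

\subsection{Existence of shortcuts}

We use the standard duality of moment cones \cite{karlin66}. Waiting times caused by sign constraints are also known in the control of the heat equation \cite{loheac17}. By Eq.~(\ref{eq:sol}), the end condition is
\begin{equation}\label{eq:moment}
\int_0^{\Dt}M(\Dt-t)\,T(t)\,dt=b\equiv T_f\Id-T_iG(\Dt).
\end{equation}
As $T$ ranges over all protocols, the left-hand side fills a convex cone $\mathcal C$, which is open in $V$ by Appendix~\ref{app:kernel}. Let $\mathcal P$ be the set of $P\in V$ such that $p_P\geq0$ on $[0,\Dt]$ and $\int_0^{\Dt}p_P\,du=1$. It contains a multiple of $\Id$. It is closed, and it is bounded locally uniformly in $\Dt$, because $\int_0^\ell|p_P|\,du$ is a norm on $V$.

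By the separation theorem, a matrix $b'\in V$ lies in $\mathcal C$ if and only if $\tr Pb'>0$ for all $P\in\mathcal P$. Applying this to $b'=b-T_0\int_0^{\Dt}M\,du$ shows that a solution of Eq.~(\ref{eq:moment}) with $\inf T>T_0$ exists if and only if $\tr Pb>T_0$ on $\mathcal P$. Therefore
\begin{equation}\label{eq:dual}
\Tfl(\Dt)=\min_{P\in\mathcal P}\tr Pb .
\end{equation}

This function is lower semicontinuous by compactness. It is also upper semicontinuous. Indeed, if $P\in\mathcal P$ and $\eta>0$, then $p_{P+\eta\Id}=p_P+\eta\tr M$ remains positive on a slightly longer interval. The set of durations with $\Tfl>0$ is thus open. It contains all large $\Dt$ by Appendix~\ref{app:near}, and any shortcut can be prolonged by waiting at $T_f$. The set is therefore a half-line $(\Dt_*,\infty)$, and $\Tfl(\Dt_*)=0$ if $\Dt_*>0$.

By Eq.~(\ref{eq:moment}), $b/\tr b$ is an average of $M(u)/\tr M(u)$ over $u\in[0,\Dt]$. If $\Dt_*=0$, letting $\Dt\to0$ gives $\Id/n=D/\tr D$, and $\tr b>0$ gives $r>1$. Conversely, if $D=\Id/\tau$ and $r>1$, the exponential protocol of Appendix~\ref{app:bound} is a shortcut for every $\Dt$.

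\subsection{Divergence of the cost}

Let $\Dt\downarrow\Dt_*>0$, so that $\Sg=J+O(1)$. The trace of Eq.~(\ref{eq:moment}) bounds $\int T\,dt$ uniformly over all shortcuts. Hence $\Theta(t)=h(t)+\int_0^tK(t-t')T(t')\,dt'$ lies between two positive constants. Let $P$ be a minimizer in Eq.~(\ref{eq:dual}). Every shortcut obeys $\int p_P(\Dt-t)T(t)\,dt=\Tfl$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Tfl\,J\geq\left[\int_0^{\Dt}\sqrt{p_P(\Dt-t)\,\Theta(t)}\;dt\right]^2 .
\end{equation}
The right-hand side is bounded away from zero, because $p_P$ is uniformly bounded and has unit integral. In the other direction, there is a shortcut with $T\geq\Tfl/2$, and it has $J\le2\Dt\sup\Theta/\Tfl$. This proves Eq.~(\ref{eq:div}).

Now assume that, at $\Dt_*$, the minimizer $P_*$ is unique and exactly one nonnegative measure $T_*(dt)$ solves Eq.~(\ref{eq:moment}). Write $p_*=p_{P_*}$ and $\Theta_*=\tr Ds_*$, where $s_*$ is driven by $T_*$. By compactness, the minimizers converge to $P_*$, and the measures $T\,dt$ of any family of shortcuts converge weakly to $T_*$. Thus $\Theta\to\Theta_*$ boundedly and almost everywhere. Equation~(\ref{eq:cs}) then shows that $\liminf\Tfl\Sm$ is at least the right-hand side of Eq.~(\ref{eq:residue}).

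For the reverse inequality, take $0<\lambda<1$ and a function $f>0$, with $f$ and $1/f$ bounded, such that $\int_0^{\Dt_*}p_*(\Dt_*-t)f(t)\,dt=1$. For $\Dt$ close enough to $\Dt_*$,
\begin{equation}
\tr Pb>\lambda\Tfl\int_0^{\Dt}p_P(\Dt-t)f(t)\,dt\qquad\text{for all }P\in\mathcal P .
\end{equation}
Otherwise, along a violating sequence, $\tr Pb\to0$ and hence $P\to P_*$. The integral would tend to one, giving $\tr Pb<\Tfl$ and contradicting Eq.~(\ref{eq:dual}). By the separation criterion, there is thus a shortcut with $T\geq\lambda\Tfl f$, and so
\begin{equation}
\limsup\Tfl\Sm\le\lambda^{-1}\int_0^{\Dt_*}(\Theta_*/f)\,dt .
\end{equation}
Choose $f\propto\sqrt{\Theta_*(t)/[p_*(\Dt_*-t)+\eta]}$, continued by a constant beyond $\Dt_*$. Letting $\eta\to0$ and $\lambda\to1$ proves Eq.~(\ref{eq:residue}).

For one overdamped mode being cooled, $T_*=0$ and the limit is $T_f(\ln r)^2/[2(1-r)]$. This agrees with the second asymptotic form in Eq.~(49) of Ref.~\cite{patron26}.

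\section{Inertial particle}\label{app:inertia}

\subsection{Entropy bound}

In the coordinates $z=(\sqrt\kappa\,x,\sqrt m\,\dot x)$ we have $D={\rm diag}(0,\Gamma)$ and
\begin{equation}\label{eq:prop}
A=\begin{pmatrix}0&-\omega\\ \omega&\Gamma\end{pmatrix},\qquad
e^{-Au}=e^{-\Gamma u/2}\begin{pmatrix}a+\beta&\omega\sigma\\-\omega\sigma&a-\beta\end{pmatrix}.
\end{equation}
Here $a(u)=\cosh\nu u$, $\sigma(u)=\nu^{-1}\sinh\nu u$ and $\beta=\Gamma\sigma/2$, so that $a^2-\beta^2+\omega^2\sigma^2=1$. The matrix $Z=\int_0^\infty Ge^{-cu}du$ solves $cZ+AZ+ZA^{\top}=\Id$, that is,
\begin{equation}
cZ_{11}-2\omega Z_{12}=1,\qquad (c+\Gamma)Z_{12}+\omega(Z_{11}-Z_{22})=0,\qquad (c+2\Gamma)Z_{22}+2\omega Z_{12}=1 .
\end{equation}
Solving these equations gives
\begin{equation}
\zeta(c)=\frac12\tr Z=\frac{(c+\Gamma)^2+4\omega^2}{(c+\Gamma)(c^2+2\Gamma c+4\omega^2)},
\end{equation}
from which Eq.~(\ref{eq:inertial}) follows.

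\subsection{Reachable temperatures}

We have $M(u)=2\Gamma e^{-\Gamma u}vv^{\top}$ with $v(u)=(\omega\sigma,\,a-\beta)^{\top}$. Positive semidefinite $2\times2$ matrices of unit trace form a disk, whose boundary circle consists of the matrices of rank one. Since $v_1v_2'-v_2v_1'=-\omega$, the point $M/\tr M$ moves monotonically along this circle. It completes one turn at the first positive zero $t_\pi$ of $\sigma$. Here $t_\pi=\pi/|\nu|$ if $\Gamma<2\omega$, and $t_\pi=\infty$ otherwise.

The cone $\mathcal C$ is generated by the interior of the convex hull of the arc traced up to $\Dt$. For $\Dt\geq t_\pi$, the condition $b\in\mathcal C$ therefore means that $b$ is positive definite. For $\Dt<t_\pi$, the matrix $b$ must in addition lie strictly on the arc's side of the chord joining the two ends of the arc. Below, functions written without an argument are evaluated at $\Dt$.

The last matrix in Eq.~(\ref{eq:prop}) has determinant $1$ and squared Frobenius norm $2+4\beta^2$. The eigenvalues of $G(\Dt)$ are thus $e^{-\Gamma\Dt\pm2\arsinh|\beta|}$, and $b>0$ is equivalent to $r>r_-$.

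For the chord, take $e_1=(1,0)^{\top}$, which is orthogonal to $v(0)$, and $q=(a-\beta,\,-\omega\sigma)^{\top}$, which is orthogonal to $v(\Dt)$. Then
\begin{equation}\label{eq:chordp}
e_1^{\top}M(u)\,q=-2\Gamma\omega^2e^{-\Gamma u}\sigma(u)\,\sigma(\Dt-u).
\end{equation}
This vanishes at both ends of the arc and is negative in between, so the chord condition is $e_1^{\top}bq<0$. Using $e^{-A^{\top}\Dt}q=e^{-\Gamma\Dt/2}e_1$, it becomes
\begin{equation}\label{eq:chord}
r\,(a-\beta)<e^{-\Gamma\Dt}(a+\beta).
\end{equation}
For $\Dt<t_0$ this is $r<r_+$. For $t_0\le\Dt<t_\pi$ we have $a-\beta\le0<\beta$, and Eq.~(\ref{eq:chord}) holds automatically when $r\geq r_-$, since $r_->e^{-\Gamma\Dt}$. This proves Eq.~(\ref{eq:window}).

Expanding at small $\Dt$ gives $\ln r_+\simeq\Gamma\omega^2\Dt^3/3$ and $\ln r_-\simeq-\Gamma\omega^2\Dt^3/6$, and hence Eq.~(\ref{eq:cube}). For $\nu>0$, put $\delta=(\Gamma-2\nu)/(\Gamma+2\nu)$. Then
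\begin{equation}
r_+=e^{-(\Gamma-2\nu)\Dt}\,\frac{1-\delta e^{-2\nu\Dt}}{1-\delta e^{2\nu\Dt}} .
\end{equation}
As $\Gamma\tau\to\infty$ we have $\delta\simeq1/(\Gamma\tau)$ and $\Gamma-2\nu\simeq2/\tau$. The equation $r_+=r$ reduces to $\delta e^{\Gamma\Dt}\simeq1-1/r$, which is Eq.~(\ref{eq:log}).

\subsection{Cost at the speed limit}

For $P\in\mathcal P$ we have $\tr P[\Id-G(\Dt)]=1$, and so $\tr Pb=T_f+(T_f-T_i)\tr PG(\Dt)$. At fixed $T_i$ and $\Dt$, the floor is therefore affine in $r$ on each side of $r=1$. It equals $T_i$ at $r=1$ and vanishes at $r_\pm$ when these are finite. Thus
\begin{equation}
\Tfl=T_i\,\frac{r_\pm-r}{r_\pm-1},\qquad
\frac{d\ln r_+}{d\Dt}=\frac{\Gamma\omega^2\sigma^2}{a^2-\beta^2},\qquad
\frac{d\ln r_-}{d\Dt}=-\Gamma+\frac{\Gamma a\,{\rm sgn}\,\beta}{\sqrt{a^2+\omega^2\sigma^2}},
\end{equation}
with the upper sign for heating and the lower sign for cooling. Both derivatives are nonzero when $\sigma\neq0$. The floor then has a simple zero at $\Dt_*$, and Eq.~(\ref{eq:div}) shows that $\Sm$ diverges as $1/(\Dt-\Dt_*)$. The only case left out is a cooling limit that falls on a multiple of $t_\pi$.

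At the heating limit, $b$ is positive definite and lies on the chord, so the chord is the only supporting line at $b$. By Eq.~(\ref{eq:chordp}), $p_*(u)\propto e^{-\Gamma u}\sigma(u)\sigma(\Dt_*-u)$. The measure $T_*$ must be carried by the zeros of $p_*(\Dt_*-t)$. It therefore consists of one impulse at each end of the protocol, with weights fixed by Eq.~(\ref{eq:moment}). Both uniqueness assumptions hold, and Eq.~(\ref{eq:residue}) applies with
\begin{equation}
\tr Ds_*(t)=T_i\,\Gamma\,G_{22}(t)+\frac{b_{11}}{M_{11}(\Dt_*)}\,K(t).
\end{equation}
At a cooling limit with $\Dt_*<t_\pi$, the matrix $b$ has rank one and satisfies Eq.~(\ref{eq:chord}), so it lies in the interior of the arc. The tangent is the only supporting line, and $T_*$ is a single impulse. Equation~(\ref{eq:residue}) applies in this case too.

\end{document}
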